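# Randomized Online Matching on 3-Uniform Hypergraphs Is Harder than Fractional Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online matching on 3-uniform hypergraphs, a set of unit-capacity resources is known in advance and requests arrive one at a time. Each request lists the pairs of resources that can serve it, and must be given one available pair or be rejected on the spot. The goal is to serve as many requests as possible. Borst, Kashaev and Koh (2025) showed that the optimal competitive ratio for the fractional version is $(e-1)/(e+1)\approx 0.4621$. Whether a randomized integral algorithm can reach this ratio was left open. We show that it cannot: every randomized online algorithm has competitive ratio at most $0.4532$. The bound needs no computational assumption. It holds for tripartite hypergraphs, and on instances where the offline optimum serves every request.

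## 1. Introduction

Many online platforms must commit several resources to serve one request. A connecting itinerary takes a seat on each of two flights, and a service appointment takes both a worker and a machine. A request can often be served by more than one bundle, and the platform must choose before it knows what later requests will need. The following model describes bundles of size two.

**Online matching on 3-uniform hypergraphs.** A finite set $I$ of offline vertices is given at the start. Online vertices $t\in T$, called *arrivals*, appear sequentially. Arrival $t$ reveals a set of pairs $\{u,v\}\subseteq I$, each of which stands for the hyperedge $\{t,u,v\}$. We say that $t$ *offers* these pairs. The algorithm either selects an offered pair whose two vertices are unmatched, or leaves $t$ unmatched. Decisions are final, and the objective is to maximize the number of matched arrivals.

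Let $\mathrm{OPT}(H)$ be the size of a maximum matching in an instance $H$. Let $\mathrm{ALG}(H)$ be the expected size of the matching found by a randomized online algorithm. The instance is fixed independently of the algorithm's random choices.

$$\textbf{Competitive ratio of ALG:}\qquad \inf_H \frac{\mathrm{ALG}(H)}{\mathrm{OPT}(H)}.$$

Greedy selects any available pair and is $1/3$ competitive. A *fractional* algorithm may instead divide an arrival among several pairs, provided that each vertex is used to a total extent of at most one. Every randomized algorithm induces a fractional one through its selection probabilities. Borst et al. (2025) proved that the optimal fractional ratio is exactly $(e-1)/(e+1)$. This placed the optimal randomized ratio between $1/3$ and $(e-1)/(e+1)$, and they left that gap open.

In bipartite graphs, the fractional and randomized optima coincide at $1-1/e$ (Karp et al. 1990, Kalyanasundaram and Pruhs 2000). In $k$-uniform hypergraphs with $k$ large, they are far apart (Tröbst and Udwani 2024). We study the first case beyond graphs.

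*Can a randomized integral algorithm match the best fractional algorithm on 3-uniform hypergraphs?*

### 1.1. Our Contributions

We answer this question in the negative. Theorem 1 shows that no randomized online algorithm has competitive ratio above $0.4532$. Theorem 2 gives the same bound for tripartite hypergraphs, that is, for online three-dimensional matching. To the best of our knowledge, the best previous upper bound was the fractional bound $0.4621\ldots$ of Borst et al. (2025). We do not determine the exact optimal randomized ratio.

The separation comes from one feature of integral decisions. When an algorithm selects a pair, its two vertices become unavailable together. A later arrival that needs either one of them is then blocked more often than the fractional constraints predict.

This local loss lowers the ratio only if the rest of the instance gives the algorithm little opportunity to recover. We arrange this with a pipeline of shrinking vertex sets, in which older sets are paired with younger ones. The analysis reduces to a weighted sum of four families of linear inequalities.

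### 1.2. Related Work

Karp et al. (1990) introduced online bipartite matching. They proved the upper bound $1-1/e$ on an instance where one random offline vertex leaves the neighborhood after each arrival. Mehta et al. (2007) used the same construction for Adwords. Our Lemma 1 is the standard inequality for this construction.

Gamlath et al. (2019) showed that $1/2$ is optimal for graph matching under edge arrivals, even for fractional algorithms. Their instance repeatedly pairs heavily used vertices with lightly used ones. Borst et al. (2025) combined that idea with the instance of Karp et al. to obtain their upper bound. Our pairing of pools builds on both constructions, and our multipliers follow the priority function $e^y/(e+1)$ from the fractional algorithm of Borst et al. They also give an integral algorithm that beats greedy when arrivals have bounded degree.

For $k$-uniform hypergraphs, Tröbst and Udwani (2024) proved an upper bound of $(2+o(1))/k$ for randomized algorithms and gave a $(1-o(1))/\ln k$ competitive fractional algorithm. These bounds do not separate the two models at $k=3$. Buchbinder et al. (2023) study how correlations among offline vertices obstruct lossless online rounding in bipartite graphs. Panigrahi and Zhang (2026) recently proved a separation of a similar kind for Adwords, where the optimal ratio with general bids is strictly below $1-1/e$.

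**Outline for the rest of the paper:** Section 2 introduces random instances and shrinking pools. Section 3 isolates the constraint that integral algorithms must satisfy. Section 4 constructs the hard instance and proves the main theorem. Section 5 treats tripartite hypergraphs and online rounding, and Section 6 concludes.

## 2. Preliminaries

We construct a random instance with fixed sets $I$ and $T$, in which the offered pairs are random. Every realization will satisfy $\mathrm{OPT}=|T|$. Fix a randomized online algorithm and define

$$x_t=\Pr[\text{arrival } t\text{ is matched}]\qquad\forall t\in T,$$

where the probability is over both the instance and the algorithm. If $\sum_t x_t\le\rho\,|T|$, then some realization $H$ has $\mathrm{ALG}(H)\le\rho\,\mathrm{OPT}(H)$. It therefore suffices to bound $\sum_t x_t$.

We describe the instance as though its random choices were made between arrivals. Each choice uses fresh randomness, and none depends on the algorithm's decisions. The whole instance can thus be sampled in advance.

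**Pools.** A *pool* is a set of offline vertices that shrinks in *steps*. A step at size $m$ consists of two events.

1. An arrival occurs, and every pair it offers contains exactly one of the $m$ current members of the pool.
2. After the algorithm's decision, a uniformly random member is *retired*. It leaves the pool and is never offered again.

Whether a member is retired has nothing to do with whether the algorithm has matched it.

**Lemma 1.** *Suppose a pool of initial size $M$ takes steps at sizes $M,M-1,\dots,1$, with arrivals $t_M,\dots,t_1$. Let $\varphi$ be the expected fraction of its members that are matched just before $t_M$. Then*

$$\varphi+\sum_{m=1}^{M}\frac{x_{t_m}}{m}\le 1 .$$

*Proof.* Let $f_m$ be the expected fraction of matched members just before $t_m$, so that $f_M=\varphi$. If $t_m$ is matched, one more member becomes matched. The expected fraction just after the decision is therefore $f_m+x_{t_m}/m$.

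For $m\ge2$, deleting a uniformly random member preserves the expected fraction. Since matched vertices stay matched, $f_{m-1}\ge f_m+x_{t_m}/m$. For $m=1$ we have $f_1+x_{t_1}\le1$. Adding these inequalities proves the claim. ∎

## 3. An Obstacle for Integral Algorithms

Lemma 1 also holds for fractional algorithms, so it cannot by itself give a bound below $(e-1)/(e+1)$. The next example shows the additional constraint that we use.

**Example 1.** Suppose that the vertices $a$ and $b$ have so far been offered only as the pair $\{a,b\}$, and that this pair has been selected with probability $y$. A new arrival $t$ offers $\{a,w\}$ and $\{b,w\}$ for many unused vertices $w$.

A fractional algorithm that has placed value $y$ on $\{a,b\}$ has capacity $1-y$ left at each of $a$ and $b$. It can match $t$ to the extent $\min\{1,2(1-y)\}$.

An integral algorithm finds both vertices matched with probability $y$. In the remaining outcomes both are free, but $t$ can use only one of them. Hence

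$$x_t\le 1-y .$$

For $y=0.6$, the fractional algorithm can gain $0.8$ from $t$, while the integral algorithm gains at most $0.4$.

## 4. The Hard Instance and Its Analysis

**Theorem 1.** *Every randomized online algorithm for matching on 3-uniform hypergraphs has competitive ratio at most $0.4532$. This holds on arbitrarily large instances in which the offline optimum matches every arrival.*

### 4.1. Overview of the Analysis

The instance consists of many *generations*. Each generation first offers a shrinking collection of disjoint pairs, which we call *couples*. It then applies Example 1 to every remaining couple, drawing the partners $w$ from a pool. The offline solution uses one vertex of the couple, and the other vertex enters a new pool.

**Main challenge.** The leftover vertices are partly used by the algorithm, and the instance must make the algorithm pay for this use. Offering each of them a private partner would instead give the algorithm a match whenever the vertex is free. We therefore let pools take steps jointly, so that any selection consumes capacity in two pools.

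We give each step a *weight* $u$, inversely proportional to the current pool size. In the final sum of inequalities, $u/(e+1)$ acts as the cost of matching a member in that step. A joint step with weights $u$ and $u'$ can then contribute at most

$$\left(1-\frac{u+u'}{e+1}\right)^+$$

beyond its cost, where $a^+=\max\{a,0\}$. To keep these contributions small, we pair light steps with heavy ones. Weights increase as a pool shrinks, so the two steps must come from generations of different ages.

### 4.2. Construction

Let $n$ be a large integer. All $O(\cdot)$ terms hide absolute constants. Define

$$R=e+1,\qquad \eta=\frac{60}{e},\qquad \lambda_A=\lambda_D=24n,\qquad\lambda_G=12n,$$

$$h=\lfloor\lambda_A/e\rfloor+\lfloor\lambda_D/e\rfloor+\lfloor\lambda_G/e\rfloor .$$

Note that $\eta n-3\le h\le\eta n$.

**One generation.** A generation owns $21n$ disjoint couples, a pool $D$ of $31n$ vertices, and a pool $G$ of $12n+h$ vertices. All of these vertices are distinct. The generation runs through three stages.

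- **Stage 1.** For $m=21n,21n-1,\dots,11n+1$, an arrival offers the $m$ remaining couples. A uniformly random one of these couples is then retired.

- **Stage 2.** The $11n$ remaining couples are processed in a uniformly random order. For the couple $\{a,b\}$, an arrival offers $\{a,w\}$ and $\{b,w\}$ for every current member $w$ of $D$. After the decision, a uniformly random member of $D$ is retired. Independently, a uniformly random one of $a,b$ is retired, and the other joins a new pool $A$. These arrivals are the steps of $D$ at sizes $31n,\dots,20n+1$.

- **Stage 3.** The pools $A,D,G$ now have sizes $11n$, $20n$ and $12n+h$. In this order, each pool takes steps until it is empty.

It remains to specify the arrivals of Stage 3.

**Pairing the steps.** The *weight* of the Stage 3 step of pool $X$ at size $m$ is $\lambda_X/m$. We call the step

- *early* if its weight is less than $1$;
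- *middle* if its weight lies in $[1,e]$;
- *late* if its weight exceeds $e$.

There are $h$ late steps. There are also $h$ early steps, namely the steps of $G$ at sizes above $12n$. The number of middle steps is $K=43n-h$.

Sort the steps by weight, breaking ties in a fixed way. For $1\le r\le h$, pair the $r$-th lightest late step with the $r$-th heaviest early step. For $1\le r\le K/2$, pair the $r$-th lightest middle step with the $r$-th heaviest middle step. At most one step is left unpaired.

**The pipeline.** Number the actions of a generation $1,\dots,S$ in the order given above. An action is an arrival of Stage 1 or 2, or a step of Stage 3, so $S=64n+h$.

Take $L=n^2$ generations on disjoint vertex sets. Time is divided into periods, and generation $g\in\{1,\dots,L\}$ performs action $s$ in period $g+s$.

Suppose that steps $s$ and $s'$ are paired. Step $s$ of generation $g$ falls in the same period as step $s'$ of generation $g'=g+s-s'$, and $g'\ne g$. If both generations exist, one arrival executes both steps. It offers every pair consisting of one current member from each of the two pools. One member of each pool is then retired, independently and uniformly.

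If a step is unpaired, or its partner generation does not exist, its arrival offers each member of the pool together with a private vertex that appears nowhere else. We call such arrivals *exceptional*.

Arrivals in the same period involve different generations. They occur in any fixed order.

**Lemma 2.** *There are $O(L)$ exceptional arrivals. Every realization satisfies*

$$\mathrm{OPT}=|T|=Ln\left(21+\frac{43+\eta}{2}\right)+O(L).$$

*Proof.* Unpaired steps account for at most $L$ exceptional arrivals. A partner generation can be missing only if $g\le S$ or $g>L-S$. This accounts for at most $2S^2=O(L)$ more.

Stages 1 and 2 contain $21nL$ arrivals in total. Stage 3 contains $(43n+h)L$ steps, and each of its non-exceptional arrivals executes two of them. This gives the formula for $|T|$.

Finally, assign to each arrival the two vertices retired immediately after it. For an exceptional arrival, use its retired vertex and its private vertex. In every case the arrival offered this pair. No vertex is retired twice, so the pairs are disjoint and all arrivals are matched. ∎

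### 4.3. Constraints on Online Algorithms

Fix a generation. Let $T_1$ and $T_2$ be its Stage 1 and Stage 2 arrivals. For $t\in T_1$, let $m_t$ be the number of couples offered, and put

$$Y=\sum_{t\in T_1}\frac{x_t}{m_t}.$$

For $X\in\{A,D,G\}$, let $T_X$ be the set of arrivals that execute a step of $X$. Let $m_{X,t}$ be the size of $X$ at arrival $t$. Observe that $T_2\subseteq T_D$, and that all these sizes are deterministic.

**Lemma 3.** *For every generation, the following inequalities hold:*

$$Y+x_t\le1\qquad\forall t\in T_2,\tag{1}$$

$$Y+\sum_{t\in T_2}\frac{x_t}{22n}+\sum_{t\in T_A}\frac{x_t}{m_{A,t}}\le1,\tag{2}$$

$$\sum_{t\in T_D}\frac{x_t}{m_{D,t}}\le1,\tag{3}$$

$$\sum_{t\in T_G}\frac{x_t}{m_{G,t}}\le1.\tag{4}$$

*Proof.* During Stage 1, track the expected fraction of remaining couples that the algorithm has selected. It starts at zero, increases by $x_t/m_t$ at arrival $t$, and is unchanged by a uniformly random retirement. It therefore equals $Y$ at the end of Stage 1.

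Fix $t\in T_2$. The order of Stage 2 is uniformly random and independent of the selections made in Stage 1. The couple processed at $t$ was thus selected in Stage 1 with probability $Y$. In that event, both of its vertices are matched and every pair offered by $t$ is unavailable. This proves (1).

Just after the decision at $t$, the expected number of matched vertices in this couple is $2Y+x_t$. A fresh fair coin determines which vertex joins $A$, so that vertex is matched with probability $Y+x_t/2$. It is not offered again before the first step of $A$.

Averaging over the $11n$ couples, the expected matched fraction of $A$ at its first step is

$$Y+\sum_{t\in T_2}\frac{x_t}{22n}.$$

Lemma 1 now gives (2). Applying Lemma 1 to $D$ and $G$, with $\varphi=0$, gives (3) and (4). ∎

Inequality (1) is the only one that a fractional algorithm can violate.

### 4.4. Weights of Paired Steps

**Lemma 4.** *Let $u,u'$ be the weights of two paired steps, and let $n$ be sufficiently large.*

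1. *If one step is early and the other is late, then $u+u'\ge R-O(1/n)$.*
2. *If both steps are middle steps, then $u+u'\le R+O(1/n)$.*

*Proof.* **Part 1.** Let $u>e$ be the weight of the $r$-th lightest late step. At most $h-r$ steps have weight strictly greater than $u$. On the other hand, each pool $X$ has at least $\lambda_X/u-1$ such steps. Since $\lambda_A+\lambda_D+\lambda_G=60n$, we get $60n/u-3\le h-r$. Hence

$$u\ge\frac{60n}{\eta n-r+3}=\frac{e}{1-\frac{r-3}{\eta n}}\ge e+\frac{e(r-3)}{\eta n}.$$

The $r$-th heaviest early step has weight

$$u'=\frac{12n}{12n+r}\ge1-\frac{r}{12n}.$$

Since $e/\eta=e^2/60>1/12$, the sum is at least $R-3e/(\eta n)$.

**Part 2.** Let $u$ and $u'$ be the weights of the $r$-th heaviest and $r$-th lightest middle steps. Put $\rho=r/n$. For large $n$ we have $\rho\le K/(2n)\le10.5$.

At least $h+r$ steps have weight at least $u$, while the number of such steps is at most $60n/u$. Therefore

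$$u\le\frac{60n}{h+r}\le\frac{60}{\eta+\rho}+O(1/n).$$

We claim that $u'\le\ell(\rho)$, where

$$\ell(\rho)=\begin{cases}\dfrac{12}{12-\rho},&0\le\rho\le2,\\[2ex]\dfrac{36}{32-\rho},&2\le\rho\le10.5.\end{cases}$$

For $\rho\le2$, the $r$ steps of $G$ at sizes $12n,\dots,12n-r+1$ are middle steps of weight at most $\ell(\rho)$.

For $\rho\ge2$, put $v=\ell(\rho)$, so that $6/5\le v<e$. Pool $G$ has at least $12n-12n/v$ middle steps of weight at most $v$. Pool $D$ has at least $20n-24n/v$ such steps. Together they have at least $32n-36n/v=r$. This proves the claim.

The function $\psi(\rho)=60/(\eta+\rho)+\ell(\rho)$ is convex on each of $[0,2]$ and $[2,10.5]$. Its values at the endpoints are

$$\psi(0)=R,\qquad\psi(2)<3.70<R,\qquad\psi(10.5)<3.52<R .$$

Thus $\psi\le R$ on $[0,10.5]$, which completes the proof. ∎

### 4.5. Upper Bound on the Competitive Ratio (Theorem 1)

*Proof of Theorem 1.* In every generation, multiply (2), (3) and (4) by $\lambda_A/R$, $\lambda_D/R$ and $\lambda_G/R$, respectively. Multiply inequality (1) for arrival $t\in T_2$ by

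$$\mu_t=1-\frac{12}{11R}-\frac{24n}{R\,m_{D,t}}.$$

This multiplier is positive, because $m_{D,t}>20n$ and $12/11+6/5<R$.

The total coefficient of $Y$ in one generation is

$$Z=\frac{24n}{R}+\sum_{t\in T_2}\mu_t=11n+\frac{12n}{R}-\frac{24n}{R}\sum_{m=20n+1}^{31n}\frac1m=zn+O(1),$$

where

$$z=11+\frac{12-24\ln(31/20)}{R}=11.3985\ldots$$

Adding the weighted inequalities over all generations gives

$$\sum_{t\in T}\theta_tx_t\le L\left(Z+\frac{36n}{R}\right),$$

with coefficients $\theta_t\ge0$. For non-exceptional arrivals, these are

$$\theta_t=\begin{cases}Z/m_t,&t\text{ is in Stage 1},\\ 1,&t\text{ is in Stage 2},\\ (u+u')/R,&t\text{ executes two Stage 3 steps of weights }u,u'.\end{cases}$$

Since $0\le x_t\le1$, we have $x_t\le\theta_tx_t+(1-\theta_t)^+$. Consequently,

$$\sum_{t\in T}x_t\le L\left(Z+\frac{36n}{R}\right)+\sum_{t\in T}(1-\theta_t)^+ .\tag{5}$$

We bound the last sum by type of arrival. Stage 2 contributes zero, and the exceptional arrivals contribute $O(L)$ by Lemma 2.

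**Stage 1.** Since $11<z<21$, each generation contributes

$$\sum_{m=11n+1}^{21n}\left(1-\frac Zm\right)^+=n\left(21-z-z\ln\frac{21}{z}\right)+O(1).\tag{6}$$

**Early and late steps.** Each of the $h$ pairs gives rise to at most $L$ non-exceptional arrivals. By Lemma 4, each such arrival contributes $O(1/n)$. The total is $O(L)$.

**Middle steps.** By Lemma 4, these arrivals satisfy $(1-\theta_t)^+\le1-\theta_t+O(1/n)$. The middle steps of one generation have total weight

$$U=24n\ln\frac{11e}{24}+24n\ln\frac{20e}{24}+12n+O(1)=n\left(60-24\ln\frac{144}{55}\right)+O(1).$$

Each pair again gives rise to at most $L$ non-exceptional arrivals. Their total contribution is therefore at most

$$L\left(\frac K2-\frac UR+O(1)\right)=Ln\left(\frac{43-\eta}{2}-\frac{60-24\ln(144/55)}{R}\right)+O(L).\tag{7}$$

Substituting (6) and (7) into (5) yields $\sum_tx_t\le LnC+O(L)$, where

$$C=21-z\ln\frac{21}{z}+\frac{43-\eta}{2}-\frac{24}{R}\left(1-\ln\frac{144}{55}\right).$$

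Now $\eta=22.0727\ldots$, $\ln(21/z)=0.61103\ldots$ and $\ln(144/55)=0.96248\ldots$. These values give

$$C<21-6.964+10.464-0.242=24.258,\qquad 21+\frac{43+\eta}{2}>53.536 .$$

By Lemma 2,

$$\frac{\sum_tx_t}{|T|}\le\frac{24.258}{53.536}+O(1/n)<0.4532$$

for all sufficiently large $n$. Every realization has $\mathrm{OPT}=|T|$, so the theorem follows. ∎

**Remark.** Since $\mathrm{OPT}\to\infty$ as $n$ grows, the bound also holds if the definition of the competitive ratio allows an additive constant.

## 5. Extensions and Applications

### 5.1. Online Three-Dimensional Matching

In many applications the resources come in two kinds, and every bundle contains one of each. The hypergraph is then tripartite. This restriction does not remove the gap.

**Theorem 2.** *Theorem 1 remains true if $I$ is partitioned in advance into $I^0$ and $I^1$, and every offered pair has one vertex in each part.*

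*Proof.* Orient the offered pairs of Section 4.2 as follows.

- Write each couple in a fixed order $(a,b)$, and use this order in Stage 1.
- In Stage 2, use the orders $(a,w)$ and $(w,b)$.
- In Stage 3, list first the member of the pool with the smaller action number. List a private vertex second.

Replace each offline vertex $v$ by two copies, $v^0\in I^0$ and $v^1\in I^1$. Replace each arrival $t$ by two consecutive arrivals $t^0,t^1$. For every ordered pair $(u,v)$ offered by $t$, let $t^i$ offer $\{u^i,v^{1-i}\}$. The random choices that followed $t$ now follow $t^1$, and they apply to both copies of a vertex.

The two copies of a pair are disjoint. The matching from Lemma 2 therefore lifts to a matching of all $2|T|$ arrivals.

Redefine $x_t$ as the average of the probabilities that $t^0$ and $t^1$ are matched. Measure matched fractions over both copies. A step at size $m$ matches $2x_t$ of the $2m$ copies in expectation, so the proof of Lemma 1 is unchanged. This gives (3) and (4).

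For a Stage 2 arrival $t$ with couple $(a,b)$, let $Y^i$ be the probability that $\{a^i,b^{1-i}\}$ was selected in Stage 1. As in Lemma 3, $(Y^0+Y^1)/2=Y$. Every pair offered by $t^i$ contains $a^i$ or $b^{1-i}$, so $t^i$ is matched with probability at most $1-Y^i$. Averaging over $i$ gives (1).

After $t^1$, the expected number of matched vertices among the four copies of $a$ and $b$ is $4Y+2x_t$. The two copies that join $A$ thus have expected matched fraction $Y+x_t/2$. This gives (2).

Section 4.5 now applies verbatim. The algorithm matches $2\sum_tx_t<0.4532\cdot2|T|$ arrivals in expectation. ∎

### 5.2. Online Rounding

A common way to design an integral algorithm is to run a fractional algorithm and round its decisions as they are made. Our bound limits this approach even when the rounding only has to preserve the total value.

**Corollary 1.** *Fix any $(e-1)/(e+1)$ competitive fractional algorithm. No online rounding procedure retains, in expectation, a $0.981$ fraction of this algorithm's value on every tripartite instance.*

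*Proof.* Such a procedure would give an integral algorithm with competitive ratio at least $0.981\,(e-1)/(e+1)>0.4533$ on tripartite instances. This contradicts Theorem 2. ∎

## 6. Conclusion

We proved that randomized online matching on 3-uniform hypergraphs has competitive ratio at most $0.4532$, even in the tripartite case. The equality of the fractional and randomized optima in bipartite graphs thus fails as soon as a request needs two resources. The proof uses a single consequence of integrality: the two vertices of a selected pair are lost together.

The pool sizes were chosen to keep the calculation short, and we do not claim that the constant is tight. Determining the optimal randomized ratio remains open.

## References

Borst S, Kashaev D, Koh ZK (2025) Online matching on 3-uniform hypergraphs. *Integer Programming and Combinatorial Optimization (IPCO)*.

Buchbinder N, Naor J, Wajc D (2023) Lossless online rounding for online bipartite matching (despite its impossibility). *ACM-SIAM Symposium on Discrete Algorithms (SODA)*. arXiv:2106.04863.

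Gamlath B, Kapralov M, Maggiori A, Svensson O, Wajc D (2019) Online matching with general arrivals. *IEEE Symposium on Foundations of Computer Science (FOCS)*. arXiv:1904.08255.

Kalyanasundaram B, Pruhs KR (2000) An optimal deterministic algorithm for online $b$-matching. *Theoretical Computer Science* 233(1–2):319–325.

Karp RM, Vazirani UV, Vazirani VV (1990) An optimal algorithm for on-line bipartite matching. *ACM Symposium on Theory of Computing (STOC)*, 352–358.

Mehta A, Saberi A, Vazirani U, Vazirani V (2007) AdWords and generalized online matching. *Journal of the ACM* 54(5):22.

Panigrahi D, Zhang I (2026) The competitive ratio of online budgeted allocation is strictly smaller than $1-1/e$. arXiv:2610.41136.

Tröbst T, Udwani R (2024) Almost tight bounds for online hypergraph matching. *Operations Research Letters* 55.
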